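\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\bbB{\mathbb B}
\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\bbK{\mathbb K}
\newcommand\calK{\mathcal K}
\newcommand\calC{\mathcal C}
\newcommand\calR{\mathcal R}
\newcommand\dd{\,\mathrm d}
\newcommand\w{\vartheta}
\newcommand\ow{\overline\vartheta_\tau}
\newcommand\uw{\underline\vartheta_\tau}
\newcommand\GC{\Gamma_{\rm C}}
\newcommand\GD{\Gamma_{\rm D}}
\newcommand\GN{\Gamma_{\rm N}}
\newcommand\SC{\Sigma_{\rm C}}
\newcommand\SN{\Sigma_{\rm N}}
\newcommand\J[1]{[\![#1]\!]}
\newcommand\AC{A_{\bbC}}
\newcommand\AD{A_{\bbD}}
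\newcommand\Tk{T_{\rm kin}}
\newcommand\BV{\mathrm{BV}}
\newcommand\weakto{\rightharpoonup}
\newcommand\weaksto{\stackrel{*}{\rightharpoonup}}
\newcommand\Step[1]{\medskip\par\noindent\textbf{#1}}

\begin{document}

\begin{frontmatter}

\title{A short existence proof for rate-independent\\
adhesive contact with thermal effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rossi and Roub\'\i\v cek on the existence of energetic solutions for adhesive contact between heat-conductive Kelvin--Voigt bodies with rate-independent, unidirectional debonding. It uses one decoupled approximation scheme and one limit passage. The contact condition is not penalized, the energy is not regularized, and no energy equality has to be recovered from semistability.
\end{abstract}

\begin{keyword}
Adhesive contact \sep nonlinear heat equation \sep rate-independence \sep energetic solution \sep decoupled scheme
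\MSC 35K85 \sep 74F05 \sep 74M15 \sep 80A17
\end{keyword}

\end{frontmatter}

\section{Introduction}

Consider two viscoelastic bodies glued along a prescribed surface. When the glue is stretched too far it breaks, at a fixed cost in energy per unit area, and it never heals. Part of this energy becomes heat, as does the work of the viscous stresses. The temperature acts back on the bodies through thermal expansion. Rossi and Roub\'\i\v cek \cite{RR} built a thermodynamically consistent model of this process, extending the isothermal theory of \cite{KMR}, and proved that it has \emph{energetic solutions}. Our aim is a simpler proof of their theorem.

There are two difficulties. First, an approximation must keep the temperature nonnegative and also preserve the cancellation of the adiabatic terms in the total energy. In \cite{RR} this is done by a coupled implicit scheme for a penalized problem, with three regularizing terms, a semiconvexity lemma and two successive limits. Second, the heat source is quadratic in the strain rate, so the strain rates must converge strongly. Following \cite{R10}, this is deduced from the mechanical energy \emph{equality} for the limit. That equality is in turn recovered from semistability by a Riemann-sum argument.

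Later work simplified the discretization for related models. Semi-implicit schemes are used in \cite{RR13}, for mixed-mode debonding with hyperstresses, and in \cite{R19}, for a model with normal compliance and interfacial gradients; see \cite{RT} for the brittle limit. In the isothermal setting, \cite{RPM} updates the displacement and the adhesive in turn and uses the pointwise form of semistability, as we do. There, too, strong convergence of the strain rates comes from the energy equality.

Our proof rests on two observations.

\emph{The temperature can be treated explicitly.} On a time step of length $\tau$ we use the old temperature, cut off at the level $\tau^{-1/2}$, both in the stress and in the adiabatic heat source. The adiabatic terms then cancel exactly and the system decouples. Viscous heating limits the possible cooling during one step to a multiple of $\tau$ times the squared temperature. Because of the cut-off, this cannot make the enthalpy negative.

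\emph{Strong convergence follows from continuous dependence.} The trace operator is compact, so the adhesive force converges strongly as a load even though the delamination variable converges only weakly. The remaining mechanical problem is a linear equation or a convex gradient flow, and its velocity depends continuously on the load. The heat released by debonding needs no energy argument either: by unidirectionality, it is linear in the delamination variable.

The other ingredients are known. Staggered schemes with the old temperature in the mechanical step appear in \cite{MR,BFK}. Continuous dependence of the displacement on the temperature underlies the fixed-point approach to thermoviscoelasticity without contact, cf.\ \cite{BlG}. The gradient estimate is that of Boccardo and Gallou\"et \cite{BoG}, with the test function of \cite{FM}, combined with the total energy bound as in \cite{R10}. The lower bound for the temperature adapts the comparison argument of \cite{FPR,RR}. We prove all these estimates below and quote only textbook results.

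Sections~\ref{s:model} and~\ref{s:def} recall the model and the notion of solution. The theorem is stated in Section~\ref{s:main}, where we also list a few slips in the printed statement that have to be corrected. Section~\ref{s:disc} contains the scheme and the a-priori estimates, and Section~\ref{s:lim} the limit passage.

\section{The model}\label{s:model}

Let $\Omega=\Omega_+\cup\GC\cup\Omega_-\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, where $\Omega_\pm$ are disjoint Lipschitz domains with common boundary $\GC$ and outward normals $\nu_\pm$. The boundary $\partial\Omega$ is divided into a Dirichlet part $\GD$ and a Neumann part $\GN$. We write $Q$, $\Sigma$, $\SC$, $\SN$ for the products of $(0,T)$ with $\Omega$, $\partial\Omega$, $\GC$, $\GN$. If $v^\pm$ are the traces of $v$ on $\GC$ from $\Omega_\pm$, we put
\[
\J v:=v^+-v^-,\qquad \{v\}:=\tfrac12(v^++v^-).
\]
Derivatives are taken in $\Omega_+$ and $\Omega_-$ separately. Lebesgue and surface measures are omitted from integrals.

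The unknowns are the displacement $u$, the temperature $\theta$, and the fraction $z\in[0,1]$ of intact adhesive on $\GC$. With $e(u)$ the symmetric gradient and $\sigma:=\bbD e(\dot u)+\bbC e(u)-\bbB\theta$, they satisfy
\begin{subequations}\label{system}
\begin{align}
&\varrho\ddot u-\operatorname{div}\sigma=F&&\text{in }Q\setminus\SC,\\
&c_{\rm v}(\theta)\dot\theta-\operatorname{div}(\bbK(e(u),\theta)\nabla\theta)
=\bbD e(\dot u){:}e(\dot u)-\theta\,\bbB{:}e(\dot u)+G&&\text{in }Q\setminus\SC,\\
&\sigma^+\nu_-=\sigma^-\nu_-\in\kappa z\J u+\partial I_{K(x)}(\J u)&&\text{on }\SC,\\
&\partial I_{(-\infty,0]}(\dot z)+\partial I_{[0,1]}(z)+\tfrac\kappa2|\J u|^2-a_0-a_1\ni0&&\text{on }\SC,\\
&(\bbK\nabla\theta)^\pm{\cdot}\nu_\pm\pm\eta(\J u,z)\J\theta=-\tfrac12a_1\dot z&&\text{on }\SC,
\end{align}
\end{subequations}
together with $u=0$ on $\GD$, $\sigma\nu=f$ on $\GN$, and $\bbK\nabla\theta{\cdot}\nu=g$ on $\partial\Omega$. Here $I$ denotes an indicator function, and $\varrho\ge0$, $\kappa>0$ are constants. The constant tensors $\bbC$, $\bbD$ are symmetric and positive definite on symmetric matrices, and $\bbB\in\R^{d\times d}$ describes thermal expansion. The nonnegative functions $a_0,a_1\in L^\infty(\GC)$ are the stored and the dissipated parts of the debonding energy $a:=a_0+a_1$. Each $K(x)\subset\R^d$ is a closed convex cone; Signorini contact corresponds to $K(x)=\{v:\ v{\cdot}\nu_-(x)\ge0\}$.

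\section{Enthalpy transformation and energetic solution}\label{s:def}

The \emph{enthalpy} is $\w=h(\theta):=\int_0^\theta c_{\rm v}$. Set
\[
\Theta(\w):=h^{-1}(\max\{\w,0\}),\qquad
\calK(e,\w):=\bbK(e,\Theta(\w))/c_{\rm v}(\Theta(\w)).
\]
We use the spaces $X_p:=W^{1,p}(\Omega_+)\times W^{1,p}(\Omega_-)$, $H:=L^2(\Omega;\R^d)$, and
\[
V:=\{v\in X_2^d:\ v=0\text{ on }\GD\},\qquad
\calC:=\{v\in V:\ \J v(x)\in K(x)\text{ for a.a.\ }x\in\GC\}.
\]
The set $\calC$ is closed and convex. If the cones $K(x)$ are linear subspaces, then $\calC$ is a Hilbert space, dense in $H$. Traces of functions in $X_2$ are bounded in $L^4$ and compact in $L^p$ for $p<4$. Define $\AC,\AD:V\to V^*$ by
\[
\langle\AC u,v\rangle:=\int_\Omega\bbC e(u){:}e(v),\qquad
\langle\AD u,v\rangle:=\int_\Omega\bbD e(u){:}e(v).
\]
The kinetic energy, the stored energy and the dissipation potential are
\[
\Tk(v):=\frac\varrho2\|v\|_H^2,\qquad
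\Phi(u,z):=\frac12\langle\AC u,u\rangle+\int_{\GC}z\Big(\frac\kappa2|\J u|^2-a_0\Big),\qquad
\calR(\zeta):=\int_{\GC}a_1|\zeta|,
\]
with $\Phi=+\infty$ unless $u\in\calC$ and $0\le z\le1$, and $\calR=+\infty$ unless $\zeta\le0$. Terms containing $\varrho$ are absent when $\varrho=0$.

For $z$ nonincreasing in time with $z(0)=z_0$, the heat released by debonding is the nonnegative Radon measure $\xi=-a_1\dot z$ on $[0,T]\times\overline{\GC}$. It is characterized by
\begin{equation}\label{xi}
\int\varphi\dd\xi=\int_{\GC}a_1\Big(z_0\varphi(0)-z(T)\varphi(T)+\int_0^Tz\dot\varphi\Big)
\qquad\text{for all }\varphi\in C^1([0,T];C(\overline{\GC})).
\end{equation}

\begin{definition}[Energetic solution, {\cite[Def.~4.1]{RR}}]\label{def}
Let $\w_0:=h(\theta_0)$. An \emph{energetic solution} of \eqref{system} with initial data $(u_0,\dot u_0,z_0,\theta_0)$ is a triple $(u,z,\w)$ with
\begin{align*}
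&u\in W^{1,2}(0,T;V),\quad u(t)\in\calC\text{ for all }t,\quad u\in W^{1,\infty}(0,T;H)\text{ if }\varrho>0,\\
&z\in L^\infty(\SC)\cap\BV([0,T];L^1(\GC)),\quad z\text{ nonincreasing in time},\\
&\w\in L^r(0,T;X_r)\cap L^\infty(0,T;L^1(\Omega))\cap\BV([0,T];X_{r'}^*)
\quad\text{for all }1\le r<\tfrac{d+2}{d+1},
\end{align*}
where $r'=r/(r-1)$, such that the following hold. Integrals involving $\w(T)$ are duality pairings.

\smallskip\noindent(i) \emph{Momentum inclusion:} for all $\calC$-valued $v\in L^2(0,T;V)$, with $v\in W^{1,2}(0,T;H)$ if $\varrho>0$,
\begin{multline}\label{mom}
\int_\Omega\varrho\dot u(T){\cdot}(v{-}u)(T)
+\int_Q\Big(\big(\bbD e(\dot u)+\bbC e(u)-\bbB\Theta(\w)\big){:}e(v{-}u)-\varrho\dot u{\cdot}(\dot v{-}\dot u)\Big)\\
+\int_{\SC}\kappa z\J u{\cdot}\J{v{-}u}
\ge\int_\Omega\varrho\dot u_0{\cdot}(v(0){-}u_0)+\int_QF{\cdot}(v{-}u)+\int_{\SN}f{\cdot}(v{-}u).
\end{multline}
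(ii) \emph{Total energy inequality:}
\begin{multline}\label{tot}
\Tk(\dot u(T))+\Phi(u(T),z(T))+\int_\Omega\w(T)\\
\le\Tk(\dot u_0)+\Phi(u_0,z_0)+\int_\Omega\w_0+\int_Q(F{\cdot}\dot u+G)+\int_{\SN}f{\cdot}\dot u+\int_\Sigma g.
\end{multline}
(iii) \emph{Semistability:} for a.a.\ $t\in(0,T)$ and all $\tilde z\in L^\infty(\GC)$,
\begin{equation}\label{semi}
\Phi(u(t),z(t))\le\Phi(u(t),\tilde z)+\calR(\tilde z-z(t)).
\end{equation}
(iv) \emph{Enthalpy equation:} for $r$ as above and all $w\in C([0,T];X_{r'})\cap W^{1,r'}(0,T;L^{r'}(\Omega))$,
\begin{multline}\label{heat}
\int_\Omega\w(T)w(T)+\int_Q\big(\calK(e(u),\w)\nabla\w{\cdot}\nabla w-\w\dot w\big)
+\int_{\SC}\eta(\J u,z)\J{\Theta(\w)}\J w\\
=\int_Q\big(\bbD e(\dot u){:}e(\dot u)-\Theta(\w)\bbB{:}e(\dot u)+G\big)w
+\int_\Sigma gw+\int\{w\}\dd\xi+\int_\Omega\w_0w(0).
\end{multline}
(v) \emph{Initial conditions:} $u(0)=u_0$, $z(0)=z_0$, $\w(0)=\w_0$.
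\end{definition}

\section{Main result}\label{s:main}

\noindent\textbf{Assumptions.} There are constants $c_0,\mathsf k,C_\eta>0$ and $\omega>\frac{2d}{d+2}$ such that
\begin{subequations}\label{ass}
\begin{align}
&c_{\rm v}\text{ is continuous on }[0,\infty),\qquad c_{\rm v}(\theta)\ge c_0(1+\theta)^{\omega-1},\label{ass-c}\\
&\calK\text{ is bounded and continuous},\qquad\calK(e,\w)\zeta{\cdot}\zeta\ge\mathsf k|\zeta|^2,\label{ass-K}\\
&\eta(x,v,z)=\eta_0(x,v)+\eta_1(x,v)z,\quad\eta_i\text{ Carath\'eodory},\quad0\le\eta_i(x,v)\le C_\eta(1+|v|^{4/3}).\label{ass-eta}
\end{align}
With $p_{\rm N}=4/3$ if $d=3$ and some $p_{\rm N}>1$ if $d=2$, the data satisfy
\begin{align}
&F\in L^1(0,T;H),\quad f\in W^{1,1}(0,T;L^{p_{\rm N}}(\GN;\R^d)),\quad0\le G\in L^1(Q),\quad0\le g\in L^1(\Sigma),\\
&u_0\in\calC,\quad\dot u_0\in H\text{ if }\varrho>0,\quad z_0\in L^\infty(\GC;[0,1]),\quad\theta_0\ge0,\quad\w_0\in L^1(\Omega).
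\end{align}
\end{subequations}

\begin{theorem}[Existence for the adhesive contact problem, {\cite[Thm.~5.1]{RR}}]\label{thm}
Assume \eqref{ass} and one of the following:
\begin{enumerate}
\item[\rm(i)] $\varrho=0$, both $\partial\Omega_+\cap\GD$ and $\partial\Omega_-\cap\GD$ have positive surface measure, and $F\in W^{1,1}(0,T;L^p(\Omega;\R^d))$, where $p=6/5$ if $d=3$ and $p>1$ if $d=2$;
\item[\rm(ii)] $\varrho>0$, and $K(x)$ is a linear subspace of $\R^d$ for a.a.\ $x\in\GC$.
\end{enumerate}
Then there is an energetic solution $(u,z,\w)$. In case {\rm(ii)},
\begin{equation}\label{acc}
\varrho\ddot u-F\in L^2(0,T;\calC^*),
\end{equation}
so that $u\in W^{2,2}(0,T;\calC^*)$ whenever $F\in L^2(0,T;\calC^*)$. In both cases, $\operatorname{ess\,inf}_\Omega\theta_0>0$ implies $\operatorname{ess\,inf}_Q\Theta(\w)>0$.
\end{theorem}

\begin{remark}[Corrections to the printed statement]\label{rem:corr}
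The April 2010 text of \cite{RR} cannot be read literally in the following places.

(a) The term $\Theta(\w)\bbB{:}e(\dot u)$ is printed with a plus sign in the enthalpy equation. The minus sign, used in \cite{RR13,R19}, is necessary. Take $\varrho=0$, $K=\R^d$, $\bbB$ the identity, $\theta_0=1$, and $u_0,z_0,F,f,G,g$ zero. Testing \eqref{mom} by $u\pm\dot u$ gives
\[
\mathcal A:=\int_Q\Theta(\w)\operatorname{div}\dot u=\Phi(u(T),0)+\int_Q\bbD e(\dot u){:}e(\dot u).
\]
With the plus sign, \eqref{tot} and \eqref{heat} for $w=1$ give $2\mathcal A\le0$. So $u=0$, and then \eqref{mom} forces $\Theta(\w)=0$, contradicting the asserted positivity.

(b) The $W^{2,2}$-regularity is printed without a further condition on $F$. Already for $\bbB=0$, however, \eqref{mom} implies \eqref{acc}, so the condition $F\in L^2(0,T;\calC^*)$ is necessary. The test space $\calC$ must also carry the Dirichlet condition.

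(c) The measure $\xi$ is prescribed by $\xi([t_1,t_2]\times B)=\int_Ba_1(z(t_1)-z(t_2))$. If $z$ jumps, this defines a measure only after $z(t_1)$, $z(t_2)$ are replaced by $z(t_1-)$, $z(t_2+)$, with $z(0-):=z_0$ and $z(T+):=z(T)$. The result is \eqref{xi}.

(d) Boundedness is required of $\bbK$, which contradicts the ellipticity of $\calK$ since $c_{\rm v}$ is unbounded. We assume only its consequence that $\calK$ is bounded. We also assume $\w_0\in L^1(\Omega)$, which Definition~\ref{def} presupposes, in place of $\theta_0\in L^\omega(\Omega)$. The upper bound on $c_{\rm v}$ in \cite{RR} is not needed.
\end{remark}

\noindent\textbf{Consequences of the assumptions.} Decreasing $\omega$, we may assume $1<\omega\le\frac32$. By \eqref{ass-c}, $h(t)-h(s)\ge c_0\max\{t-s,(t-s)^\omega/\omega\}$ for $t\ge s\ge0$. Hence $\Theta$ is nondecreasing, $\Theta(0)=0$, and
\begin{equation}\label{Theta}
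|\Theta(s)-\Theta(t)|\le|s-t|/c_0,\qquad|\Theta(s)-\Theta(t)|\le C|s-t|^{1/\omega}.
\end{equation}
Since $\bbD$ is positive definite, there is $\beta>0$ such that
\begin{equation}\label{beta}
\bbD e{:}e-\theta\,\bbB{:}e\ge-\beta\theta^2\qquad\text{for all symmetric $e$ and all }\theta\in\R.
\end{equation}
Korn's inequality gives $\|v\|_V\le C(\|e(v)\|_{L^2}+\|v\|_H)$, and in case (i) the last term can be dropped. The mechanical load, viewed as a functional on $V$, splits as $L_1+L_2$ with
\[
L_1\in W^{1,1}(0,T;V^*),\qquad L_2\in L^1(0,T;H),
\]
where $(L_1,L_2):=(F+f,0)$ in case (i) and $(L_1,L_2):=(f,F)$ in case (ii).

Put $q:=\frac3{2\omega}\ge1$. Then $q<\frac32$ if $d=2$, and $q<\frac54$ if $d=3$. As $r\uparrow\frac{d+2}{d+1}$, the trace exponent $\frac{r(d-1)}{d-r}$ tends to $2$ and $\frac{10}7$, respectively. So for $r$ close to $\frac{d+2}{d+1}$,
\begin{equation}\label{trace}
\text{the traces }X_r\to L^q(\GC)\text{ are compact}.
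\end{equation}
It suffices to consider such $r$, because the requirements of Definition~\ref{def} become stronger as $r$ increases. Since $r'>d+2$, the space $X_{r'}$ is contained in $X_2$ and embeds compactly in $\mathcal X:=C(\overline{\Omega_+})\times C(\overline{\Omega_-})$.

\section{Decoupled time discretization}\label{s:disc}

Let $\tau=T/n$, $t_k=k\tau$, $I_k=(t_{k-1},t_k)$, and
\[
N:=\tau^{-1/2},\qquad m:=\operatorname{ess\,inf}\w_0\ge0,\qquad\lambda:=\beta m/c_0^2.
\]
We take $\tau$ so small that
\begin{equation}\label{small}
N\ge m,\qquad2\beta\sqrt\tau\le c_0,\qquad\lambda\tau<1.
\end{equation}
Let $L_{2,\tau}(t):=L_2(t)$ if $\|L_2(t)\|_H\le N$, and $L_{2,\tau}(t):=0$ otherwise. Then $L_{2,\tau}\to L_2$ in $L^1(0,T;H)$. Put $L_\tau:=L_1+L_{2,\tau}$ and $g_\tau:=\min\{g,N\}$. From now on, constants $C$ do not depend on $\tau$.

\begin{problem}\label{prob}
Start from $u_\tau(0)=u_0$, $\varrho\dot u_\tau(0)=\varrho\dot u_0$, $z^0=z_0$, and $\w^0=\min\{\w_0,N\}$. For $k=1,\dots,n$, set
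\[
\theta^{k-1}:=\min\{\Theta(\w^{k-1}),N\}
\]
and perform three steps.

\smallskip\noindent(a) Extend $u_\tau$ to $[t_{k-1},t_k]$, with values in $\calC$ and with $u_\tau$ and $\varrho\dot u_\tau$ continuous at $t_{k-1}$, so that for a.a.\ $t\in I_k$ and all $v\in\calC$
\begin{multline}\label{step-u}
\langle\varrho\ddot u_\tau+\AD\dot u_\tau+\AC u_\tau-L_\tau,v-u_\tau\rangle\\
+\int_{\GC}\kappa z^{k-1}\J{u_\tau}{\cdot}\J{v-u_\tau}
\ge\int_\Omega\theta^{k-1}\bbB{:}e(v-u_\tau).
\end{multline}
(b) Break the adhesive where the threshold is exceeded:
\begin{equation}\label{step-z}
z^k:=\begin{cases}z^{k-1}&\text{where }\frac\kappa2|\J{u_\tau(t_k)}|^2\le a,\\0&\text{elsewhere.}\end{cases}
\end{equation}
(c) On $I_k$ define
\begin{align*}
P_\tau&:=\bbD e(\dot u_\tau){:}e(\dot u_\tau)-\theta^{k-1}\bbB{:}e(\dot u_\tau),&
S_\tau&:=\min\{P_\tau+G,N\},\\
\calK_\tau&:=\calK(e(u_\tau),\w^{k-1}),&
\eta_\tau&:=\eta(\J{u_\tau},z^{k-1}),
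\end{align*}
and find $\w^k\in X_2$ such that, for all $w\in X_2$,
\begin{multline}\label{step-w}
\int_\Omega(\w^k-\w^{k-1})w+\int_{I_k}\Big(\int_\Omega\calK_\tau\nabla\w^k{\cdot}\nabla w+\int_{\GC}\eta_\tau\J{\Theta(\w^k)}\J w\Big)\\
=\int_{I_k}\Big(\int_\Omega S_\tau w+\int_{\partial\Omega}g_\tau w\Big)+\int_{\GC}a_1(z^{k-1}-z^k)\{w\}.
\end{multline}
\end{problem}

We shall repeatedly use two sign properties. By \eqref{beta} and $G\ge0$,
\begin{equation}\label{sink}
P_\tau,\ S_\tau\ \ge\ -\beta(\theta^{k-1})^2\ \ge\ -\beta/\tau\qquad\text{on }I_k\times\Omega.
\end{equation}
Moreover, if $w$ is a nondecreasing Lipschitz function of $\w^k$, then the terms with $\calK_\tau$ and $\eta_\tau$ in \eqref{step-w} are nonnegative.

\begin{lemma}[Existence and lower bound]\label{lem:ex}
Problem~\ref{prob} has a solution with $u_\tau\in W^{1,2}(0,T;V)$. If $\varrho>0$, then also $u_\tau\in W^{2,2}(0,T;\calC^*)\cap C^1([0,T];H)$. Moreover,
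\begin{equation}\label{lower}
\w^k\ge m_k:=m(1-\lambda\tau)^k\ge0\qquad\text{for }k=0,\dots,n.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step (a), $\varrho=0$.} On a Hilbert space, the inclusion $\dot y+\partial\phi(y)\ni b$, with $\phi$ proper, convex and lower semicontinuous, $b\in L^2$, and initial value in the domain of $\phi$, has a $W^{1,2}$-solution \cite[Thm.~3.6]{Brezis}. Inequality \eqref{step-u} is of this form, for $\phi=\Phi(\cdot,z^{k-1})$ on $V$ with the scalar product $\langle\AD\cdot,\cdot\rangle$.

\emph{Step (a), $\varrho>0$.} Now \eqref{step-u} is a linear equation $\varrho\ddot y+\AD\dot y+Ay=b$ in $\calC^*$, with $b\in L^2(I_k;\calC^*)$. Both $\AD$ and $A$ are bounded, symmetric, and coercive on $\calC$ up to a multiple of $\|\cdot\|_H^2$. For initial data in $\calC\times H$, such an equation has a solution in $W^{1,2}(I_k;\calC)\cap W^{2,2}(I_k;\calC^*)$. Its velocity is continuous in $H$, and $\frac{\rm d}{{\rm d}t}\|\dot y\|_H^2=2\langle\ddot y,\dot y\rangle$; see \cite[Ch.~XVIII, \S\S1 and 5]{DL}.

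\emph{Step (c).} The functions $S_\tau$ and $g_\tau$ are bounded, and $\eta_\tau\in L^\infty(I_k;L^3(\GC))$ by \eqref{ass-eta}. Thus \eqref{step-w} reads $A\w^k+M(\w^k)=b$ in $X_2^*$, where $A$ is linear, bounded and coercive, and $M$ is the term with $\eta_\tau$. The map $M$ is continuous and compact, since $\Theta$ is Lipschitz and the traces are compact in $L^3(\GC)$. Since $\langle M(\w),\w\rangle\ge0$, all solutions of $\w=sA^{-1}(b-M(\w))$ with $s\in[0,1]$ lie in a fixed ball. By the Leray--Schauder theorem \cite[Thm.~11.3]{GT}, there is a solution for $s=1$.

\emph{Lower bound.} For $k=0$ it follows from $N\ge m$. Assume $\w^{k-1}\ge m_{k-1}$. The function
\[
\psi(s):=s-\tau\beta\min\{\Theta(s),N\}^2
\]
is nondecreasing, because by \eqref{Theta} and \eqref{small} the subtracted term has Lipschitz constant at most $2\tau\beta N/c_0\le1$. Using \eqref{sink}, \eqref{Theta} and $m_{k-1}\le m$, we get
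\[
\w^{k-1}+\int_{I_k}S_\tau\ \ge\ \psi(\w^{k-1})\ \ge\ \psi(m_{k-1})\ \ge\ m_{k-1}-\tau\beta m_{k-1}^2/c_0^2\ \ge\ m_k.
\]
Test \eqref{step-w} by $w=\min\{\w^k-m_k,0\}$. Since $w\le0$, $g_\tau\ge0$ and $z^k\le z^{k-1}$,
\[
\int_\Omega w^2\le\int_\Omega\Big(\w^{k-1}+\int_{I_k}S_\tau-m_k\Big)w\le0.
\]
Hence $\w^k\ge m_k$.
\end{proof}

\noindent\textbf{Approximate solutions.} For $t\in[t_{k-1},t_k)$ we set
\[
z_\tau(t):=z^{k-1},\qquad\theta_\tau(t):=\theta^{k-1},\qquad\uw(t):=\w^{k-1},\qquad\ow(t):=\w^k,
\]
and we put $z_\tau(T):=z^n$, $\uw(T):=\w^n$. The mechanical energy is $E_\tau(t):=\Tk(\dot u_\tau(t))+\Phi(u_\tau(t),z_\tau(t))$.

\begin{lemma}[Energy inequalities]\label{lem:en}
For all $t\in[0,T]$,
\begin{align}
E_\tau(t)+\int_0^t\!\!\int_\Omega P_\tau+\int_{\GC}a_1(z_0-z_\tau(t))&\le E_\tau(0)+\int_0^t\langle L_\tau,\dot u_\tau\rangle,\label{en-mech}\\
E_\tau(t)+\int_\Omega\uw(t)&\le E_\tau(0)+\int_0^t\langle L_\tau,\dot u_\tau\rangle+\int_\Omega\w_0+\int_QG+\int_\Sigma g+\beta|\Omega|.\label{en-tot}
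\end{align}
For $t=T$, the term $\beta|\Omega|$ can be omitted.
\end{lemma}

\begin{proof}
Take $v=u_\tau(t\pm\epsilon)$ in \eqref{step-u}, divide by $\epsilon$, and let $\epsilon\downarrow0$. This gives
\[
\dot E_\tau+\int_\Omega P_\tau=\langle L_\tau,\dot u_\tau\rangle\qquad\text{a.e.\ in }I_k.
\]
At $t_k$ the energy $E_\tau$ drops by $\int_{\GC}a_1(z^{k-1}-z^k)+\delta^k$, where
\begin{equation}\label{delta}
\delta^k:=\int_{\GC}(z^{k-1}-z^k)\Big(\frac\kappa2|\J{u_\tau(t_k)}|^2-a\Big)\ge0
\end{equation}
by \eqref{step-z}. This proves \eqref{en-mech}. Next, let $t_k$ be the last node not exceeding $t$. Summing \eqref{step-w} with $w=1$ and using $S_\tau\le P_\tau+G$, we obtain
\[
\int_\Omega\w^k\le\int_\Omega\w_0+\int_0^{t_k}\!\!\int_\Omega P_\tau+\int_QG+\int_\Sigma g+\int_{\GC}a_1(z_0-z^k).
\]
Add this to \eqref{en-mech}. The only uncancelled part of $P_\tau$ contributes $-\int_{t_k}^t\int_\Omega P_\tau$ to the right-hand side. This is at most $\beta|\Omega|$ by \eqref{sink}, and it vanishes for $t=T$.
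\end{proof}

\begin{lemma}[A-priori estimates]\label{lem:est}
For $1\le p<\frac{d+2}d$ and $1<r<\frac{d+2}{d+1}$ there is $C$ such that
\begin{subequations}\label{est}
\begin{align}
&\|u_\tau\|_{W^{1,2}(0,T;V)}+\varrho\|\dot u_\tau\|_{L^\infty(0,T;H)}\le C,\label{est-u}\\
&\max_k\|\w^k\|_{L^1(\Omega)}+\|\ow\|_{L^p(Q)}+\|\ow\|_{L^r(0,T;X_r)}\le C,\label{est-w}\\
&\textstyle\sum_{k=1}^n\|\w^k-\w^{k-1}\|_{X_{r'}^*}\le C.\label{est-bv}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
\emph{Energy.} Let $R:=\sup_t(\|u_\tau(t)\|_V+\varrho\|\dot u_\tau(t)\|_H)$. Integrating the term with $L_1$ by parts in time, we see that $|\int_0^t\langle L_\tau,\dot u_\tau\rangle|\le C(1+R)$. Korn's inequality gives $R^2\le C(1+\sup_t|E_\tau(t)|)$; in case (ii) we use here that $\|u_\tau(t)\|_H\le\|u_0\|_H+T\sup\|\dot u_\tau\|_H$. Since $E_\tau\ge-C$ and $\uw\ge0$, \eqref{en-tot} yields $R^2\le C(1+R)$. Hence $R\le C$ and $\max_k\|\w^k\|_{L^1}\le C$.

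\emph{Enthalpy.} Put $y^k:=1+\w^k$ and $y:=1+\ow$. By \eqref{Theta} and $\tau N^2=1$,
\begin{equation}\label{theta2}
\int_Q\theta_\tau^2\le|\Omega|+C\int_Qy^{2/\omega}.
\end{equation}
Since $\frac2\omega<\frac{d+2}d$, we can fix $s>0$ so small that $p:=\frac{d+2}d-2s>\frac2\omega$. Test \eqref{step-w} by $w=-(y^k)^{-s}\in[-1,0)$. By concavity,
\[
(y^k-y^{k-1})\,w\ge\frac{(y^{k-1})^{1-s}-(y^k)^{1-s}}{1-s}.
\]
The term with $\eta_\tau$ is nonnegative, and by \eqref{sink} the right-hand side of \eqref{step-w} is at most $\tau\beta\int_\Omega(\theta^{k-1})^2$. Summing over $k$, and using the $L^1$-bound and \eqref{theta2}, we find
\begin{equation}\label{grad}
s\mathsf k\int_Q\frac{|\nabla y|^2}{y^{1+s}}\le\frac1{1-s}\int_\Omega(y^n)^{1-s}+\beta\int_Q\theta_\tau^2\le C+C\int_Qy^{2/\omega}.
\end{equation}
Let $\phi:=y^{(1-s)/2}$ and $\mu:=\frac2d-s\in(0,1)$, so that $y^p=\phi^2y^\mu$. The exponent $\frac2{1-\mu}$ is finite, and less than $6$ if $d=3$. At each time, the inequalities of H\"older and Sobolev give
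\[
\int_\Omega y^p\le\|\phi\|_{L^{2/(1-\mu)}}^2\|y\|_{L^1}^\mu\le C\|\phi\|_{X_2}^2\le C+C\int_\Omega\frac{|\nabla y|^2}{y^{1+s}}.
\]
With \eqref{grad}, this shows $\int_Qy^p\le C+C\int_Qy^{2/\omega}$. Both sides are finite and $p>2/\omega$, so Young's inequality bounds $\int_Qy^p$. Hence \eqref{theta2} and \eqref{grad} are bounded too. As $s$ can be arbitrarily small, the $L^p$-bound holds for every $p<\frac{d+2}d$. Finally,
\[
\int_Q|\nabla y|^r\le\Big(\int_Q\frac{|\nabla y|^2}{y^{1+s}}\Big)^{r/2}\Big(\int_Qy^{(1+s)r/(2-r)}\Big)^{1-r/2}.
\]
The condition $r<\frac{d+2}{d+1}$ means $\frac r{2-r}<\frac{d+2}d$, so the right-hand side is bounded for small $s$. This proves \eqref{est-w}.

\emph{Velocity.} By \eqref{en-mech}, $\int_QP_\tau\le C$. Since $\theta_\tau$ is bounded in $L^2(Q)$, so is $e(\dot u_\tau)$. Korn's inequality now gives \eqref{est-u}. In particular, $S_\tau$ is bounded in $L^1(Q)$.

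\emph{Variation.} By \eqref{ass-eta} and $R\le C$, $\eta_\tau$ is bounded in $L^\infty(0,T;L^3(\GC))$. By \eqref{Theta} and \eqref{trace},
\[
\|\Theta(\w^k)^\pm\|_{L^{3/2}(\GC)}\le C\|(\w^k)^\pm\|_{L^q(\GC)}^{1/\omega}\le C(1+\|\w^k\|_{X_r}).
\]
Since $X_{r'}\subset\mathcal X$, equation \eqref{step-w} therefore gives
\[
\|\w^k-\w^{k-1}\|_{X_{r'}^*}\le C\int_{I_k}\big(1+\|\w^k\|_{X_r}+\|S_\tau\|_{L^1(\Omega)}+\|g\|_{L^1(\partial\Omega)}\big)+C\int_{\GC}(z^{k-1}-z^k).
\]
Summing over $k$ proves \eqref{est-bv}.
\end{proof}

\section{Limit passage with $\tau\to0$ and proof of Theorem~\ref{thm}}\label{s:lim}

We shall use that, since $N\to\infty$,
\begin{equation}\label{cut}
b_\tau\to b\text{ in }L^p\quad\Longrightarrow\quad\min\{b_\tau,N\}\to b\text{ in }L^p\qquad(1\le p<\infty).
\end{equation}
Indeed, $|\min\{b_\tau,N\}-b|\le|b_\tau-b|+\max\{b-N,0\}$.

\Step{Step 0: selection of a subsequence.}
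By \eqref{est-u}, the compactness of the traces, and the Arzel\`a--Ascoli theorem, we may assume
\begin{equation}\label{conv-u}
u_\tau\weakto u\ \text{ in }W^{1,2}(0,T;V),\qquad\J{u_\tau}\to\J u\ \text{ in }C([0,T];L^2(\GC;\R^d)).
\end{equation}
For $\varphi\in L^1(\GC)$ and $w\in X_\infty$, the real functions $t\mapsto\int_{\GC}z_\tau(t)\varphi$ and $t\mapsto\int_\Omega\uw(t)w$ are bounded in $\BV([0,T])$. Apply Helly's theorem and a diagonal argument to countable families of such $\varphi$ and $w$, dense in $L^1(\GC)$ and in $\mathcal X$. Along a subsequence, for every $t\in[0,T]$,
\begin{equation}\label{conv-t}
z_\tau(t)\weaksto z(t)\ \text{ in }L^\infty(\GC),\qquad\uw(t)\weaksto\w(t)\ \text{ in }\mathcal X^*.
\end{equation}
The initial conditions hold and $u(t)\in\calC$. Also $0\le z(t)\le z(s)\le z_0$ for $s\le t$, so $z\in\BV([0,T];L^1(\GC))$.

Put $Y:=X_{r'}^*$. Since $X_{r'}\subset\mathcal X$ is compact, $\uw(t)\to\w(t)$ strongly in $Y$. By \eqref{est-bv}, $\w\in\BV([0,T];Y)$ and $\|\ow-\uw\|_{L^1(0,T;Y)}\le C\tau$. By dominated convergence, $\ow\to\w$ in $L^1(0,T;Y)$. With \eqref{est-w} this gives
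\begin{equation}\label{conv-w}
\ow\weakto\w\ \text{ in }L^r(0,T;X_r),\qquad\w\in L^\infty(0,T;L^1(\Omega)).
\end{equation}
The space $X_r$ is reflexive and injects into $Y$. By \eqref{trace} and Rellich's theorem, Ehrling's inequality therefore holds: for every $\epsilon>0$,
\[
\|w\|_{L^1(\Omega)}+\|w^+\|_{L^q(\GC)}+\|w^-\|_{L^q(\GC)}\le\epsilon\|w\|_{X_r}+C_\epsilon\|w\|_Y .
\]
Apply it to $\ow-\w$ and integrate in time. Then $\ow\to\w$ in $L^1(Q)$, and the traces converge in $L^1(0,T;L^q(\GC))$. By \eqref{est-w} and interpolation, $\ow\to\w$ in $L^{2/\omega}(Q)$.

The function $\uw$ has the same limit in $L^{2/\omega}(Q)$. Indeed, it equals $\ow(\cdot-\tau)$ on $(\tau,T)$, while $\tau\int_\Omega(\w^0)^{2/\omega}\le\tau^{1-1/\omega}|\Omega|\to0$. Now \eqref{Theta} and \eqref{cut} give
\begin{equation}\label{conv-theta}
\theta_\tau\to\Theta(\w)\ \text{ in }L^2(Q),\qquad\J{\Theta(\ow)}\to\J{\Theta(\w)}\ \text{ in }L^1(0,T;L^{3/2}(\GC)).
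\end{equation}

Finally, \eqref{lower} yields $\w\ge m\,\mathrm e^{-\lambda T}$ a.e.\ in $Q$. If $\operatorname{ess\,inf}\theta_0>0$, then $m>0$, and so $\Theta(\w)\ge\Theta(m\,\mathrm e^{-\lambda T})>0$. This is the positivity assertion.

\Step{Step 1: strong convergence and the momentum inclusion.}
Define $\ell_\tau\in L^2(0,T;V^*)$ by
\[
\langle\ell_\tau,v\rangle:=\langle L_1,v\rangle+\int_\Omega\theta_\tau\bbB{:}e(v)-\int_{\GC}\kappa z_\tau\J{u_\tau}{\cdot}\J v,
\]
and define $\ell$ in the same way from $(\Theta(\w),z,u)$. Then \eqref{step-u} becomes
\begin{equation}\label{vi}
\langle\varrho\ddot u_\tau+\AD\dot u_\tau+\AC u_\tau-\ell_\tau-L_{2,\tau},v-u_\tau\rangle\ge0\qquad\text{for all }v\in\calC,\text{ a.e.\ in }(0,T).
\end{equation}
For each $t$, \eqref{conv-u} and \eqref{conv-t} give $z_\tau(t)\J{u_\tau(t)}\weakto z(t)\J{u(t)}$ in $L^2(\GC;\R^d)$, with a uniform bound. The jump operator $V\to L^2(\GC;\R^d)$ is compact, hence so is its adjoint. The corresponding functionals thus converge strongly in $V^*$. By dominated convergence and \eqref{conv-theta},
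\begin{equation}\label{conv-l}
\ell_\tau\to\ell\quad\text{strongly in }L^2(0,T;V^*).
\end{equation}
We claim that
\begin{equation}\label{strong}
u_\tau\to u\ \text{ in }W^{1,2}(0,T;V),\qquad\text{and in }C^1([0,T];H)\text{ if }\varrho>0.
\end{equation}
Let $U:=u_\tau-u_{\tau'}$ be the difference of two approximations.

\smallskip\noindent\emph{Case $\varrho>0$.} Here \eqref{vi} is an equation in $\calC^*$. Subtract the equations for $\tau$ and $\tau'$, test by $\dot U$, and use \eqref{est-u}:
\[
\frac\varrho2\|\dot U(t)\|_H^2+\int_0^t\langle\AD\dot U,\dot U\rangle
\le C\|\ell_\tau-\ell_{\tau'}\|_{L^2(0,T;V^*)}+C\|L_{2,\tau}-L_{2,\tau'}\|_{L^1(0,T;H)}.
\]
By \eqref{conv-l} and Korn's inequality, this proves \eqref{strong}. Integrate \eqref{vi} in time, with the inertial term integrated by parts, and pass to the limit. The result is \eqref{mom}. In the sense of $\calC^*$-valued distributions we also obtain $\varrho\ddot u-F=\ell-\AD\dot u-\AC u$, which gives \eqref{acc}.

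\smallskip\noindent\emph{Case $\varrho=0$.} Test \eqref{vi} for $\tau$ by $u_{\tau'}$, test it for $\tau'$ by $u_\tau$, and add:
\[
\tfrac12\langle\AD U(t),U(t)\rangle\le C\|\ell_\tau-\ell_{\tau'}\|_{L^2(0,T;V^*)}.
\]
So $u_\tau\to u$ in $C([0,T];V)$. This suffices to pass to the limit in \eqref{vi}:
\[
\int_0^T\langle\AD\dot u+\AC u-\ell,v-u\rangle\ge0\qquad\text{for all $\calC$-valued }v\in L^2(0,T;V),
\]
which is \eqref{mom}. Extend $u$ by constants outside $[0,T]$, take $v=u(\cdot\pm\epsilon)$, divide by $\epsilon$, and let $\epsilon\downarrow0$. This gives $\int_0^T\langle\AD\dot u+\AC u-\ell,\dot u\rangle=0$. The same identity holds for $(u_\tau,\ell_\tau)$. Therefore
\[
\int_0^T\langle\AD\dot u_\tau,\dot u_\tau\rangle=\int_0^T\langle\ell_\tau-\AC u_\tau,\dot u_\tau\rangle
\ \to\ \int_0^T\langle\ell-\AC u,\dot u\rangle=\int_0^T\langle\AD\dot u,\dot u\rangle .
\]
Weak convergence and convergence of the norms give \eqref{strong}.

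\Step{Step 2: semistability.}
Fix $t\in(0,T]$ and let $t_k$ be the last node not exceeding $t$. For $\tau\le t$ we have $k\ge1$, so \eqref{step-z} gives $z_\tau(t)(\frac\kappa2|\J{u_\tau(t_k)}|^2-a)\le0$. The first factor converges weakly$^*$ in $L^\infty(\GC)$. The second converges strongly in $L^1(\GC)$, by \eqref{conv-u}. Hence
\begin{equation}\label{semi-pt}
z(t)\big(\tfrac\kappa2|\J{u(t)}|^2-a\big)\le0\qquad\text{a.e.\ on }\GC.
\end{equation}
The right-hand side of \eqref{semi} is infinite unless $0\le\tilde z\le z(t)$. For such $\tilde z$, \eqref{semi-pt} gives
\[
\Phi(u(t),z(t))-\Phi(u(t),\tilde z)-\calR(\tilde z-z(t))=\int_{\GC}(z(t)-\tilde z)\Big(\frac\kappa2|\J{u(t)}|^2-a\Big)\le0.
\]

\Step{Step 3: total energy inequality.}
Take $t=T$ in \eqref{en-tot}, without the term $\beta|\Omega|$. Every term converges, by \eqref{conv-t} and \eqref{strong}, and the limit is \eqref{tot}.

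\Step{Step 4: enthalpy equation.}
Let $w$ be a test function for \eqref{heat}, and put $w_\tau(t):=w(t_{k-1})$ for $t\in I_k$. Then $w_\tau\to w$ in $L^\infty(0,T;X_{r'})$. Define the nonnegative measure $\xi_\tau$ by
\[
\int\varphi\dd\xi_\tau:=\sum_{k=1}^n\int_{\GC}a_1(z^{k-1}-z^k)\varphi(t_k).
\]
Test \eqref{step-w} by $w(t_{k-1})$ and sum over $k$. Summation by parts gives
\begin{multline}\label{heat-tau}
\int_\Omega\w^nw(T)+\int_Q\big(\calK_\tau\nabla\ow{\cdot}\nabla w_\tau-\ow\dot w\big)+\int_{\SC}\eta_\tau\J{\Theta(\ow)}\J{w_\tau}\\
=\int_QS_\tau w_\tau+\int_\Sigma g_\tau w_\tau+\int\{w(\cdot-\tau)\}\dd\xi_\tau+\int_\Omega\w^0w(0).
\end{multline}
The terms with $\w^n$, $\ow\dot w$, $g_\tau$ and $\w^0$ converge by \eqref{conv-t}, \eqref{conv-w} and \eqref{cut}. Four terms remain.

\emph{Heat flux.} By \eqref{strong} and Step 0, $\calK_\tau\to\calK(e(u),\w)$ in measure, with a uniform bound. Hence $\calK_\tau^\top\nabla w_\tau$ converges strongly in $L^{r'}(Q;\R^d)$. We pair it with \eqref{conv-w}.

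\emph{Heat transfer.} For each $t$, \eqref{strong} gives $\J{u_\tau(t)}\to\J{u(t)}$ in $L^4(\GC;\R^d)$. By \eqref{ass-eta}, $\eta_i(\J{u_\tau(t)})\to\eta_i(\J{u(t)})$ in $L^3(\GC)$. Since $\eta$ is affine in $z$, \eqref{conv-t} and dominated convergence show that $\eta_\tau\weaksto\eta(\J u,z)$ in $L^\infty(0,T;L^3(\GC))$. We pair this with \eqref{conv-theta}.

\emph{Bulk source.} By \eqref{strong}, \eqref{conv-theta} and \eqref{cut},
\[
S_\tau\to\bbD e(\dot u){:}e(\dot u)-\Theta(\w)\bbB{:}e(\dot u)+G\quad\text{in }L^1(Q),
\]
while $w_\tau\to w$ uniformly.

\emph{Debonding heat.} Summation by parts shows that $(\xi_\tau,z_\tau)$ satisfies \eqref{xi}. The right-hand side of \eqref{xi} converges by \eqref{conv-t}, and the masses of $\xi_\tau$ are at most $\int_{\GC}a_1$. Hence $\xi_\tau\weaksto\xi$. Since $\{w\}$ is uniformly continuous, $\int\{w(\cdot-\tau)\}\dd\xi_\tau\to\int\{w\}\dd\xi$.

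Thus \eqref{heat-tau} converges to \eqref{heat}, and Theorem~\ref{thm} is proved. \hfill$\Box$

\begin{remark}[Energy equality]
The proof did not use an energy equality involving the debonding process, but it yields one. Suppose the initial state is semistable, that is, \eqref{semi-pt} holds at $t=0$. Then for every $k\ge1$ we have $\frac\kappa2|\J{u_\tau(t_{k-1})}|^2\le a$ wherever $z^{k-1}>0$. By \eqref{delta}, the Cauchy--Schwarz inequality, and $\sum_k(z^{k-1}-z^k)^2\le1$,
\[
\sum_{k=1}^n\delta^k\le\kappa\sum_{k=1}^n\int_{I_k}\int_{\GC}(z^{k-1}-z^k)\,|\J{u_\tau}|\,|\J{\dot u_\tau}|
\le C\sqrt\tau\,\big\||\J{u_\tau}|\,|\J{\dot u_\tau}|\big\|_{L^2(\SC)}\le C\sqrt\tau.
\]
The only other losses in Lemma~\ref{lem:en} at $t=T$ come from the cut-offs in $S_\tau$, $g_\tau$ and $\w^0$, and they vanish in the limit by \eqref{cut}. So in this case \eqref{tot} is an equality.
\end{remark}

\end{document}
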